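\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}

\title{Low treewidth colorings of graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the number of colors needed to color graphs of maximum degree $\Delta$ so that any $i\le j$ color classes induce a subgraph of treewidth less than $i$ is $\Delta^{2-\Theta(1/\log j)}$ in the worst case; for treedepth, the exponent is known to be $2-1/j$. The upper bound follows from an entropy estimate on the number of colored subgraphs of large treewidth, and the lower bound uses expanders obtained from algebraic geometry codes.
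\end{abstract}

\section{Introduction}

A proper coloring is \emph{acyclic} if any two color classes induce a forest. Answering a question of Erd\H{o}s, Alon, McDiarmid and Reed~\cite{amr} proved that graphs of maximum degree $\Delta$ have acyclic colorings by $O(\Delta^{4/3})$ colors, and that $\Omega(\Delta^{4/3}/\log^{1/3}\Delta)$ colors are sometimes necessary. Since forests are the graphs of treewidth at most one, the notion extends naturally to more color classes. A \emph{$j$-treewidth coloring} is a coloring such that for every $i\le j$, the union of any $i$ color classes induces a subgraph of treewidth at most $i-1$. These \emph{low treewidth colorings} go back to DeVos et al.~\cite{devos}, who showed that for every $j$, a bounded number of colors suffices in any proper minor-closed class. Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{grad} later proved that this property characterizes the classes of bounded expansion.

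Let $\tau_j(\Delta)$ denote the smallest integer $q$ such that every graph of maximum degree at most $\Delta$ has a $j$-treewidth coloring by $q$ colors. The results on acyclic coloring give $\tau_2(\Delta)=\Delta^{4/3+o(1)}$. For larger $j$, the best upper bound we know of comes from a stronger notion. A coloring is \emph{$j$-centered} if every connected subgraph either receives more than $j$ colors, or receives some color exactly once. In such a coloring, any $i\le j$ color classes induce a subgraph of treedepth at most $i$, and thus of treewidth at most $i-1$. D\k{e}bski, Felsner, Micek and Schr\"oder~\cite{dfms} proved that $O(j\Delta^{2-1/j})$ colors suffice for a $j$-centered coloring, and Dubois et al.~\cite{dubois} showed that this is tight up to a factor of $O(\log^{1/j}\Delta)$. Their lower bound relies on long paths with few colors, which are harmless as far as treewidth is concerned. Hence, the exponent of $\Delta$ in $\tau_j(\Delta)$ could be anywhere between $4/3$ and $2-1/j$, and it was not clear whether it stays bounded away from $2$ as $j$ grows.

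Our main result is that the exponent tends to $2$, but much more slowly than for centered colorings.

\begin{theorem}\label{thm-main}
There exist positive constants $c$ and $C$ such that for every integer $j\ge 2$ and every $\Delta$ sufficiently large in terms of $j$,
$$\Delta^{2-C/\log j}\le \tau_j(\Delta)\le \Delta^{2-c/\log j}.$$
\end{theorem}

Aravind and Subramanian~\cite{as1,as2} studied a version of the problem with two parameters. For $k\ge j-1$, a \emph{$(j,k)$-coloring} is a proper coloring in which the union of any at most $j$ color classes induces a subgraph of treewidth at most $k$. Let $\chi_{j,k}(\Delta)$ be the number of colors needed for such a coloring in the worst case among the graphs of maximum degree at most $\Delta$; clearly $\chi_{j,k}(\Delta)\le\tau_j(\Delta)$. A graph of treewidth more than $k$ has a component with at least $k+2$ vertices, and thus their general theorem on colorings with forbidden connected subgraphs~\cite{as1} gives
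\begin{equation}\label{eq-as}
\chi_{j,k}(\Delta)=O_{j,k}\bigl(\Delta^{(k+1)/(k+2-j)}\bigr).
\end{equation}
Their lower bounds only concern the case $j=2$. Our second result is a lower bound for large $j$.

\begin{theorem}\label{thm-lower}
For every integer $s\ge 2$ and every positive $\delta<1$, there exists a constant $C$ such that the following claim holds. If $j\ge 2$ and $j-1\le k\le (s-\delta)j$, then for every sufficiently large $\Delta$,
$$\chi_{j,k}(\Delta)\ge \Delta^{\frac{s}{s-1}-\frac{C}{\log j}}.$$
\end{theorem}

In particular, if $j$ is large and $k/j$ is slightly less than an integer $s\ge 2$, then both (\ref{eq-as}) and Theorem~\ref{thm-lower} have exponent close to $s/(s-1)$. In this range, bounding the treewidth is about as expensive as bounding the sizes of the components. The case $s=2$ implies the lower bound in Theorem~\ref{thm-main}, and shows that it does not change when we nearly double the allowed treewidth.

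\begin{corollary}
For every fixed positive $\delta<1$, if $j\ge2$ and $j-1\le k\le(2-\delta)j$, then $\chi_{j,k}(\Delta)=\Delta^{2-\Theta(1/\log j)}$ for sufficiently large $\Delta$.
\end{corollary}

Let us stress that Theorem~\ref{thm-main} determines the distance of the exponent from $2$ only up to a constant factor. We make no attempt to optimize the constants, and our bounds improve on the previous ones only when $j$ is large. The exact exponent remains open for every fixed $j\ge 3$.

\begin{question}
What is the exponent of $\Delta$ in $\tau_3(\Delta)$?
\end{question}

\section{Counting colored subgraphs of large treewidth}

The upper bound is proved by coloring at random. As in~\cite{amr}, we insist that vertices joined by many short walks get different colors, and we need to show that few of the remaining subgraphs can become an obstruction. Let us start with the tools.

Logarithms are natural unless a base is given. For a set $A$ of vertices of a graph, let $N[A]$ consist of $A$ and all the vertices with a neighbor in $A$, and let $N(A)=N[A]\setminus A$. A \emph{bramble} is a family of vertex sets inducing connected subgraphs, any two of which \emph{touch}, i.e., they intersect or are joined by an edge. A \emph{hitting set} of a bramble is a set intersecting all its elements, and the \emph{order} of the bramble is the minimum size of a hitting set.

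\begin{theorem}[Seymour and Thomas~\cite{st}]\label{thm-bramble}
A graph has treewidth at least $w$ if and only if it has a bramble of order at least $w+1$. Moreover, for any bramble and any tree decomposition of the graph, some bag of the decomposition is a hitting set of the bramble.
\end{theorem}

The next lemma is the source of the factor $\log j$. It is a vertex version of the region growing lemma of Leighton and Rao~\cite{lr}; we include a proof, following Calinescu, Karloff and Rabani~\cite{ckr}, in the Appendix.

\begin{lemma}\label{lemma-cut}
Let $F$ be a graph with at most $n$ vertices whose vertices have nonnegative weights with sum at most $D$. There exists a set $Z\subseteq V(F)$ of size at most $16(1+\log n)D$ such that any two vertices in the same component of $F-Z$ are joined in $F$ by a path whose vertices have total weight less than $1/4$.
\end{lemma}

For the rest of this section, fix an integer $j\ge 2$ and a graph $G$ of maximum degree at most $\Delta\ge 2$. Let $W_t(x,y)$ be the number of walks of length $t$ from $x$ to $y$ in $G$. A pair of distinct vertices $x,y$ is \emph{heavy} if $W_t(x,y)\ge\Delta^{t-3/2}$ for some positive integer $t\le 3j$. Adjacent vertices form a heavy pair. Since at most $\Delta^t$ walks of length $t$ start in $x$, each vertex belongs to at most $3j\Delta^{3/2}$ heavy pairs.

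For $2\le i\le j$, an \emph{$i$-pattern} is a $2$-connected graph $F$ of treewidth at least $i$ with $2i\le |V(F)|<3i$, together with a partition of $V(F)$ into $i$ nonempty \emph{classes}. A \emph{light copy} of $F$ is an injective homomorphism from $F$ to $G$ that does not map any two vertices of the same class to a heavy pair. If $F$ has $n$ vertices, then there are at most $\Delta^{n-1}$ light copies mapping a given vertex of $F$ to a given vertex of $G$. We are going to improve the exponent by $\Omega(i/\log i)$.

We use the entropy $H$ with logarithms to the base $\Delta$. Let $r\in V(F)$ and $x\in V(G)$, let $\mathcal{S}$ be a nonempty set of light copies of $F$ mapping $r$ to $x$, and let $X=(X_v:v\in V(F))$ be a uniformly random element of $\mathcal{S}$. For $A\subseteq V(F)$, we write $X_A=(X_v:v\in A)$. An ordering of $V(F)$ is \emph{connected} if it starts with $r$ and every other vertex has an earlier neighbor. The \emph{deficiency} of a vertex $v\ne r$ in this ordering is $1-H(X_v\mid X_A)$, where $A$ is the set of the vertices preceding $v$; the deficiency of $r$ is $0$. The degree bound and the chain rule immediately give the following.

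\begin{observation}\label{obs-def}
In every connected ordering, all deficiencies are nonnegative, and their sum is $n-1-\log_\Delta|\mathcal{S}|$.
\end{observation}

\begin{lemma}\label{lemma-count}
Let $10\le i\le j$ and let $F$ be an $i$-pattern with $n$ vertices. For every $r\in V(F)$ and $x\in V(G)$, the number of light copies of $F$ that map $r$ to $x$ is at most
$$\Delta^{\,n-1-\frac{i}{5000(1+\log 3i)}}.$$
\end{lemma}
\begin{proof}
Let $\mathcal{S}$ be the set of these copies. Suppose for a contradiction that $\mathcal{S}\neq\emptyset$ and that
$$D=n-1-\log_\Delta|\mathcal{S}|<\frac{i}{5000(1+\log 3i)}.$$
By Theorem~\ref{thm-bramble}, $F$ has a bramble $\cB$ of order at least $i+1$. We will find a hitting set of $\cB$ of size less than $i$.

\medskip\noindent\emph{Step 1: A hitting set consisting mostly of nearby vertices.}
Fix a connected ordering of $V(F)$ and let $d(v)$ be the deficiency of $v$ in it. Split the ordering into consecutive blocks $B_1,\ldots,B_m$ of size at most $\lfloor i/10\rfloor$. Since $\lfloor i/10\rfloor\ge i/20$ and $n<3i$, we can take $m\le 60$. For $0\le l<m$, let $E_l=B_1\cup\cdots\cup B_l$, and let $Z_l$ be obtained by applying Lemma~\ref{lemma-cut} to $F-E_l$ with the weights $d$. The set $Z=\bigcup_l Z_l$ satisfies
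$$|Z|\le 960(1+\log 3i)D\le i/5.$$

Consider the tree whose nodes are the pairs $(l,C)$, where $0\le l<m$ and $C$ is the vertex set of a component of $F-Z-E_l$. For $l\ge 1$, the parent of $(l,C)$ is the node $(l-1,C^-)$ with $C\subseteq C^-$, and the nodes with $l=0$ are joined into a path arbitrarily. To the node $(l,C)$, we assign the bag
$$Z\cup (C\cap N(E_l))\cup (C\cap B_{l+1})\cup (C^-\cap B_l),$$
omitting the last term when $l=0$.

This is a tree decomposition of $F$. Indeed, consider a vertex $v\in B_b\setminus Z$, and for $l<b$, let $C_l(v)$ be the component of $F-Z-E_l$ containing $v$. Then $v$ appears exactly in the bags of $(b-1,C_{b-1}(v))$, of its children, and of the nodes $(l,C_l(v))$ such that $l<b$ and $v\in N(E_l)$. These nodes induce a subtree. Next, consider an edge $uv$ of $F-Z$, where $u\in B_b$, $v\in B_{b'}$ and $b\le b'$. If $b=b'$, then both ends are in the bag of $(b-1,C_{b-1}(v))$, and otherwise they are in the bag of $(b,C_b(v))$.

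By Theorem~\ref{thm-bramble}, the bag of some node $(l,C)$ is a hitting set of $\cB$. Let $E=E_l$ and $K=C\cap N(E)$, and let $Y$ be the rest of the bag. We have
\begin{equation}\label{eq-sizes}
|Y|\le |Z|+2\lfloor i/10\rfloor\le 2i/5\qquad\text{and}\qquad |K|\ge i+1-|Y|.
\end{equation}
In particular, $K\ne\emptyset$. Hence $E\neq\emptyset$, and $E$ induces a connected subgraph containing $r$.

Any distinct $v,v'\in K$ belong to the same component of $F-E-Z_l$, and thus they are joined by a path $P$ in $F-E$ with $\sum_{u\in V(P)}d(u)<1/4$. Let $p$ be the length of $P$. Since $E$ precedes $V(P)$ in the ordering, the chain rule gives
$$H(X_{V(P)}\mid X_E)\ge\sum_{u\in V(P)}(1-d(u))\ge p+3/4.$$
Both $v$ and $v'$ have a neighbor in $E$, and thus $H(X_v,X_{v'}\mid X_E)\le 2$. Therefore, $H(X_{V(P)}\mid X_v,X_{v'})\ge p-5/4$. As the image of $P$ is a walk from $X_v$ to $X_{v'}$, it follows that
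\begin{equation}\label{eq-walks}
\EE\bigl[\log_\Delta W_p(X_v,X_{v'})\bigr]\ge p-5/4.
\end{equation}

\medskip\noindent\emph{Step 2: Most vertices of $K$ are hard to predict.}
For $v\in K$, let $d^*(v)$ be the maximum of $1-H(X_v\mid X_A)$ over all sets $A\subseteq V(F)\setminus\{v\}$ of size at most three, and let $A_v$ be a set attaining the maximum. Note that $d^*(v)\ge 0$. We claim that
\begin{equation}\label{eq-dstar}
\sum_{v\in K}d^*(v)\le 16D.
\end{equation}
Let $R$ be a uniformly random subset of $K$. We form a connected ordering of $V(F)$ by listing first $E$, then $R$, then the remaining vertices of all the components of $F-K$ that contain $E$ or have a neighbor in $R$, then $K\setminus R$, and finally the other vertices. This is possible since $K\subseteq N(E)$.

Consider $v\in K$ and $u\in A_v$, and suppose that $v\notin R$. If $u\in K$, then $u$ precedes $v$ whenever $u\in R$. If $u$ is in the component of $F-K$ containing $E$, then $u$ always precedes $v$. Otherwise, since $F$ is $2$-connected, the component of $F-K$ containing $u$ has a neighbor $u'\in K\setminus\{v\}$, and $u$ precedes $v$ whenever $u'\in R$. Hence, with probability at least $1/16$, the whole set $A_v$ precedes $v$, in which case the deficiency of $v$ is at least $d^*(v)$. Taking the expectation in Observation~\ref{obs-def} gives (\ref{eq-dstar}).

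Let $K_0=\{v\in K:d^*(v)\le 1/10\}$ and $z=|K\setminus K_0|$. By (\ref{eq-dstar}), we have $z\le 160D\le i/10$.

\medskip\noindent\emph{Step 3: The set $N[K_0]$ has at most $i$ vertices.}
It suffices to show that any two distinct vertices $u,w\in N[K_0]$ belong to different classes. This is true if
\begin{equation}\label{eq-heavy}
\EE\bigl[\log_\Delta W_t(X_u,X_w)\bigr]\ge t-3/2
\end{equation}
for some positive $t\le 3j$, since then some copy in $\mathcal{S}$ maps $u$ and $w$ to a heavy pair.

Let $v=u$ if $u\in K_0$, and let $v$ be a neighbor of $u$ in $K_0$ otherwise. Define $v'$ for $w$ in the same way. Suppose first that $v=v'$. If $v\in\{u,w\}$, then $u$ and $w$ are adjacent and (\ref{eq-heavy}) holds with $t=1$. If not, then $\EE[\log_\Delta W_2(X_u,X_w)]\ge H(X_v\mid X_u,X_w)\ge 9/10$, and (\ref{eq-heavy}) holds with $t=2$.

Suppose now that $v\ne v'$. Let $p$ be as in (\ref{eq-walks}), let $J=\{v,v'\}\setminus\{u,w\}$, and let $t=p+|J|\le n+1\le 3j$. By the chain rule and the choice of $K_0$, we have $H(X_J\mid X_u,X_w)\ge\frac{9}{10}|J|$. For fixed values of $X_u$ and $X_w$, the number $W_t(X_u,X_w)$ is at least the sum of $W_p(X_v,X_{v'})$ over all possible values of $X_J$. By Jensen's inequality, any random variable $\xi$ and any positive function $f$ on its finite range satisfy $\log_\Delta\sum_y f(y)\ge H(\xi)+\EE[\log_\Delta f(\xi)]$. Applying this conditionally on $X_u$ and $X_w$, we obtain
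$$\EE\bigl[\log_\Delta W_t(X_u,X_w)\bigr]\ge H(X_J\mid X_u,X_w)+\EE\bigl[\log_\Delta W_p(X_v,X_{v'})\bigr]\ge \tfrac{9}{10}|J|+p-\tfrac54>t-\tfrac32,$$
as required.

\medskip\noindent\emph{Step 4: A smaller hitting set.}
Since $|N[K_0]|\le i$, some element $Q\in\cB$ is disjoint from $N[K_0]$. Every element of $\cB$ touches $Q$, and thus it is not a subset of $K_0$. As the elements are connected, each one that intersects $K_0$ also intersects $N(K_0)$. Consequently, $N(K_0)\cup(K\setminus K_0)\cup Y$ is a hitting set of $\cB$. By (\ref{eq-sizes}), we have $|K_0|\ge i+1-|Y|-z$, and so this hitting set has size at most
$$(i-|K_0|)+z+|Y|\le 2|Y|+2z-1\le i-1.$$
This is a contradiction.
\end{proof}

\section{Expanders from algebraic geometry codes}

For the lower bound, we need a graph $F$ with two properties that pull in opposite directions. Its treewidth should be close to its number of vertices. It should also have a random placement in a large space such that adjacent vertices are always close, while suitably chosen vertices are independent of one another. We obtain $F$ from an expander whose vertices are matrices and whose edges correspond to differences of rank one.

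The required matrices come from codes that retain a large distance under coordinatewise products. It is well known that algebraic geometry codes have this property; it underlies the multiplication algorithm of Chudnovsky and Chudnovsky~\cite{cc}. We use the following family of function fields.

\begin{theorem}[Garcia and Stichtenoth~\cite{gs}]\label{thm-gs}
For every prime power $\ell$ and every positive integer $e$, there exists a function field over $\FF_{\ell^2}$ of genus at most $\ell^e$ with more than $(\ell-1)\ell^e$ rational places.
\end{theorem}

\begin{lemma}\label{lemma-code}
For every positive $\mu<1$, there exists a finite field $\FF$ such that the following claim holds for every real number $m\ge|\FF|$. There exist integers $a$ and $n$ with $m/|\FF|\le a\le n\le m$ and column vectors $v_1,\ldots,v_n$ spanning $\FF^a$ such that for every matrix $B\in\FF^{a\times a}$, the value $v_l^TBv_l$ is zero either for all indices $l$, or for at most $\mu n$ of them.
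\end{lemma}
\begin{proof}
Choose a prime power $\ell$ with $4/(\ell-1)\le\mu$ and let $\FF=\FF_{\ell^2}$. Let $g=\ell^e$ be the largest power of $\ell$ such that $n=(\ell-1)g$ is at most $m$; then $e\ge 1$ and $g>m/\ell^2$. Let $P_1,\ldots,P_n,P_\infty$ be distinct rational places of the function field from Theorem~\ref{thm-gs}. Let $f_1,\ldots,f_a$ be a basis of the Riemann--Roch space $\mathcal{L}(2gP_\infty)$. By Riemann's inequality (see~\cite{stich}), we have $a\ge g+1$. Let $v_l=(f_1(P_l),\ldots,f_a(P_l))^T$.

A nonzero function in $\mathcal{L}(4gP_\infty)$ has at most $4g\le\mu n<n$ zeros. In particular, no nontrivial linear combination of $f_1,\ldots,f_a$ vanishes at all of $P_1,\ldots,P_n$, and thus the vectors $v_l$ span $\FF^a$ and $a\le n$. Finally, $v_l^TBv_l$ is the value at $P_l$ of the function $\sum_{b,c}B_{bc}f_bf_c$, which belongs to $\mathcal{L}(4gP_\infty)$.
\end{proof}

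Fix an integer $s\ge 2$ and the objects from Lemma~\ref{lemma-code}. Let $U_0$ be the $\FF$-linear span of the matrices $v_lv_l^T$ for $l=1,\ldots,n$, and let $U=U_0^{s-1}$. Note that $|U|\le|\FF|^{(s-1)n}$. Let
$$\Sigma=\bigl\{(\lambda_1v_lv_l^T,\ldots,\lambda_{s-1}v_lv_l^T):1\le l\le n,\ \lambda_1,\ldots,\lambda_{s-1}\in\FF\bigr\}\subseteq U.$$
For a positive integer $b$, let $F_b$ be the graph with vertex set $U\times\{1,\ldots,b\}$ in which distinct vertices $(u,x)$ and $(u',x')$ are adjacent iff $u-u'\in\Sigma$. The first part of the following proof is the usual correspondence between linear codes and expanding Cayley graphs, see e.g.~\cite{ar}.

\begin{lemma}\label{lemma-tw}
The graph $F_b$ has treewidth at least $(1-3\mu)b|U|-1$.
\end{lemma}
\begin{proof}
Let $T$ be the transition matrix of the random walk on $U$ that in each step adds the element of $\Sigma$ given by independent uniformly random $l,\lambda_1,\ldots,\lambda_{s-1}$. This matrix is symmetric, and the additive characters of $U$ form a basis of its eigenvectors. Fix a nontrivial additive character $\psi$ of $\FF$. Every character of $U$ has the form
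$$(M_1,\ldots,M_{s-1})\mapsto\psi\Bigl(\sum_{r=1}^{s-1}\operatorname{tr}(B_r^TM_r)\Bigr)$$
for some matrices $B_1,\ldots,B_{s-1}$. Averaging over $\lambda_1,\ldots,\lambda_{s-1}$ shows that its eigenvalue is the fraction of the indices $l$ such that $v_l^TB_rv_l=0$ for all $r$. If the character is nontrivial, then $v_l^TB_rv_l\neq 0$ for some $r$ and $l$, and the eigenvalue lies in $[0,\mu]$ by Lemma~\ref{lemma-code}. Hence, any sets $A,A'\subseteq U$ of size more than $\mu|U|$ satisfy
$$\langle 1_A,T1_{A'}\rangle\ge\frac{|A||A'|}{|U|}-\mu\sqrt{|A||A'|}>0.$$

Let $N=b|U|$. By projecting to $U$, we conclude that any two sets of more than $\mu N$ vertices of $F_b$ touch. Thus, the connected sets with more than $\mu N$ vertices form a bramble. Suppose that it has a hitting set $Z$ of size less than $(1-3\mu)N$. Then each component of $F_b-Z$ has at most $\mu N$ vertices, and some union $A$ of the components satisfies $\mu N<|A|\le 2\mu N$. The other components contain more than $\mu N$ vertices and do not touch $A$, which is a contradiction. The claim follows by Theorem~\ref{thm-bramble}.
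\end{proof}

For a positive integer $t$, let $\Omega=\FF^{a\times t}$ and let
$$L=\{v_lz:1\le l\le n,\ z\in\FF^{1\times t}\}\subseteq\Omega.$$
We have $0\in L=-L$ and $|L|\le n|\FF|^t$. That is, for large $t$, the size of $L$ is only about $|\Omega|^{1/a}$.

\begin{lemma}\label{lemma-place}
There exist elements $w_1,\ldots,w_s\in U$ and a random function $p:U\to\Omega$ such that
\begin{itemize}
\item[(a)] $p(u)-p(u')\in L$ whenever $u-u'\in\Sigma$, and
\item[(b)] for every $u\in U$, the tuple $(p(u+w_1),\ldots,p(u+w_s))$ is uniformly distributed in $\Omega^s$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $y,z_1,\ldots,z_{s-1}\in\Omega$ independently uniformly at random, and let
$$p(M_1,\ldots,M_{s-1})=y+\sum_{r=1}^{s-1}M_rz_r.$$
If $u-u'=(\lambda_1v_lv_l^T,\ldots,\lambda_{s-1}v_lv_l^T)$, then $p(u)-p(u')=v_l\bigl(\sum_r\lambda_rv_l^Tz_r\bigr)\in L$, and thus (a) holds.

Let $P$ be an invertible matrix whose columns are $a$ of the vectors $v_l$. The matrix $M=PP^T$ is the sum of the corresponding matrices $v_lv_l^T$, and so it is an invertible element of $U_0$. For $r<s$, let $w_r\in U$ have $M$ in the $r$-th coordinate and zeros elsewhere, and let $w_s=0$. The tuple in (b) is
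$$(p(u)+Mz_1,\ldots,p(u)+Mz_{s-1},p(u)).$$
It is uniform, since $p(u),z_1,\ldots,z_{s-1}$ are independent and uniform and $M$ is invertible.
\end{proof}

\section{Proofs of the main results}

We start with the lower bound. The vertices of our graph are placed at random points of $\Omega$ and joined when their positions differ by an element of $L$. A single placement could be defeated by a coloring adapted to it, and so we take the union of logarithmically many independent ones.

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Since $\chi_{j,k}(\Delta)\ge\Delta+1$, by choosing $C$ large we can assume that $j$ is sufficiently large in terms of $s$ and $\delta$. Apply Lemma~\ref{lemma-code} with $\mu=\delta/(5s)$ and $m=\frac{1}{s-1}\log_{|\FF|}(\mu j)$. Then $|U|\le\mu j$ and $a\ge c'\log j$ for a positive constant $c'$ depending only on $s$ and $\delta$. Let $h=\lfloor j/|U|\rfloor$, so that $(1-\mu)j\le h|U|\le j$. By Lemma~\ref{lemma-tw},
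\begin{equation}\label{eq-twF}
\tw(F_{sh})\ge(1-4\mu)sj-1>(s-\delta)j\ge k.
\end{equation}

For a positive integer $t$, let $\Omega$ and $L$ be as in the previous section, and let
$$\omega=64sj,\qquad \nu=\omega|\Omega|^s,\qquad \kappa=\lceil 2\omega\log\nu\rceil.$$
Let $V$ be a set of size $\nu$, and let $\pi_1,\ldots,\pi_\kappa:V\to\Omega$ be independent uniformly random functions. Let $G$ be the graph with vertex set $V$ in which distinct vertices $x$ and $y$ are adjacent iff $\pi_e(x)-\pi_e(y)\in L$ for some $e$.

Let $\Lambda_t=\kappa\nu n|\FF|^t/|\Omega|$. The degree of a vertex of $G$ is bounded by a binomial random variable with mean at most $\Lambda_t$. By the Chernoff inequality, the probability that $G$ has maximum degree more than $2\Lambda_t$ is at most $\nu e^{-\Lambda_t/3}<1/2$.

Consider now a fixed coloring of $V$ by at most $\nu/(2s)$ colors. Each color class can be split into $s$-tuples with fewer than $s$ vertices left over, and thus we can fix $\nu/(2s)$ pairwise disjoint monochromatic ordered $s$-tuples of vertices. The function $\pi_e$ maps these tuples to independent uniformly random points of $\Omega^s$. We say that a point of $\Omega^s$ is \emph{poor} if it is the image of fewer than $j$ of the tuples, and that $\pi_e$ is \emph{good} for the coloring if fewer than $|\Omega|^s/(2j)$ points are poor.

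For a set $A\subseteq\Omega^s$ of size at least $|\Omega|^s/(2j)$, the number of tuples mapped to $A$ is binomial with mean $32j|A|$. By the Chernoff inequality, the probability that all points of $A$ are poor is at most $e^{-4j|A|}\le e^{-2|\Omega|^s}$. Summing over the sets $A$, we see that $\pi_e$ fails to be good with probability at most $e^{-|\Omega|^s}$. The probability that none of $\pi_1,\ldots,\pi_\kappa$ is good is thus at most $e^{-\kappa|\Omega|^s}\le\nu^{-2\nu}$. There are at most $\nu^\nu$ colorings to consider. Hence, we can fix the functions so that $G$ has maximum degree at most $2\Lambda_t$, and so that for every coloring by at most $\nu/(2s)$ colors, one of the functions is good.

Consider any such coloring and a function $\pi_e$ that is good for it. Let $p$ and $w_1,\ldots,w_s$ be as in Lemma~\ref{lemma-place}. Since $|U|\le j$, part (b) and the union bound imply that we can choose $p$ so that for every $u\in U$, the point $(p(u+w_1),\ldots,p(u+w_s))$ is not poor. For each $u\in U$, select $h$ of the monochromatic tuples that $\pi_e$ maps to this point. As $h|U|\le j$, we can do this without selecting any tuple twice. Give the \emph{label} $u+w_r$ to the $r$-th vertex of each tuple selected for $u$.

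Every element of $U$ is the label of exactly $sh$ vertices, and a vertex $x$ with label $u$ satisfies $\pi_e(x)=p(u)$. By part (a) of Lemma~\ref{lemma-place}, the labeled vertices induce a subgraph of $G$ containing $F_{sh}$. They use at most $h|U|\le j$ colors, and thus by (\ref{eq-twF}), the coloring is not a $(j,k)$-coloring.

We conclude that $\chi_{j,k}(\Delta)>\nu/(2s)\ge|\FF|^{ast}$ whenever $\Delta\ge 2\Lambda_t$. Note that $\Lambda_t=\Theta\bigl(t|\FF|^{(a(s-1)+1)t}\bigr)$, where the implicit constants do not depend on $t$. For a large $\Delta$, choosing the largest $t$ with $2\Lambda_t\le\Delta$ gives
$$\chi_{j,k}(\Delta)\ge\Delta^{\frac{as}{a(s-1)+1}-o(1)}.$$
Finally, $\frac{as}{a(s-1)+1}>\frac{s}{s-1}-\frac{2}{a}\ge\frac{s}{s-1}-\frac{2}{c'\log j}$.
\end{proof}

For the upper bound, we use the Lov\'asz Local Lemma in the following form, see~\cite{mr}.

\begin{lemma}\label{lemma-lll}
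Consider a finite family of events, each determined by a subset of a collection of independent random variables. Suppose that for every event $A$, the probabilities of the events that share a variable with $A$, including $A$ itself, sum to at most $1/8$. Then with positive probability, none of the events occurs.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The lower bound follows from Theorem~\ref{thm-lower} with $s=2$, $\delta=1/2$ and $k=j-1$. For the upper bound, let
$$\varepsilon=\frac{1}{10^4(1+\log 3j)}\qquad\text{and}\qquad q=\lceil\gamma\Delta^{2-\varepsilon}\rceil,$$
where $\gamma\ge 1$ is sufficiently large in terms of $j$. It suffices to prove that $\tau_j(\Delta)\le q$. Let $G$ be a graph of maximum degree at most $\Delta$, and color its vertices independently uniformly at random by $q$ colors. We consider the following events.
\begin{itemize}
\item[(A)] For a heavy pair, both its vertices get the same color.
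\item[(B)] For $i\le j$ and a set of $3i$ vertices inducing a connected subgraph, the set receives at most $i$ colors.
\item[(C)] For $2\le i\le j$ and a light copy of an $i$-pattern, the image of each class is monochromatic.
\end{itemize}

Let us bound the sum of the probabilities of the events that involve a given vertex $x$. The events of type (A) contribute at most $3j\Delta^{3/2}/q\le 3j/\gamma$. For each $i$, there are $O_j(\Delta^{3i-1})$ events of type (B) involving $x$, each of probability $O_j(q^{-2i})$. Since $q\ge\gamma\Delta^{3/2}$, they contribute $O_j(1/\gamma)$.

For the type (C), there are $O_j(1)$ choices of an $i$-pattern $F$ and of the vertex of $F$ mapped to $x$. Let $n=|V(F)|$, and recall that $2i\le n<3i$. We claim that each choice gives at most $\Delta^{n-\varepsilon n/2}$ light copies. For $i\ge 10$, this follows from Lemma~\ref{lemma-count}, since $\varepsilon n/2\le i/(5000(1+\log 3i))$. For $i<10$, we have $\varepsilon n/2<1$ and the trivial bound $\Delta^{n-1}$ suffices. As $n/2\le n-i$, the number of copies is therefore at most $\Delta^{(2-\varepsilon)(n-i)}$. Each of the corresponding events has probability $q^{-(n-i)}$, and thus the events of type (C) contribute $O_j(1/\gamma)$ as well.

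For large $\gamma$, the total is at most $1/(24j)$. Each event involves at most $3j$ vertices, and so by Lemma~\ref{lemma-lll}, there exists a coloring for which none of the events occurs. It is proper, since adjacent vertices form heavy pairs.

Suppose that it is not a $j$-treewidth coloring. Let $S$ be an inclusion-wise minimal nonempty set of vertices such that the number $i$ of colors on $S$ satisfies $i\le j$ and $\tw(G[S])\ge i$. The coloring is proper, and thus $i\ge 2$. The treewidth of a graph is the maximum of the treewidths of its blocks, and so $G[S]$ is $2$-connected by minimality. No color appears on $S$ exactly once, as deleting such a vertex would decrease the number of colors by one and the treewidth by at most one. Hence $|S|\ge 2i$. Moreover, $|S|<3i$, since no event of type (B) occurs. Thus, $G[S]$ with its partition into color classes is an $i$-pattern. No event of type (A) occurs, and so its inclusion in $G$ is a light copy. But then an event of type (C) occurs, which is a contradiction.
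\end{proof}

\section*{Appendix -- proof of Lemma~\ref{lemma-cut}}

Let $d(v)$ denote the weight of a vertex $v$. For $x,v\in V(F)$, let $\dist(x,v)$ be the minimum total weight of the vertices of a path from $x$ to $v$, including both its ends, and let $\dist(x,v)=\infty$ if there is no such path. Choose $\rho\in[1/16,1/8)$ uniformly at random, and independently choose a uniformly random ordering of $V(F)$.

We say that $x$ \emph{reaches} $v$ if $\dist(x,v)-d(v)\le\rho$. Every vertex reaches itself. Let $c(v)$ be the first vertex in the ordering that reaches $v$, and let
$$Z=\{v\in V(F):\dist(c(v),v)>\rho\}.$$

If $uv$ is an edge of $F-Z$, then $\dist(c(u),v)-d(v)\le\dist(c(u),u)\le\rho$, and thus $c(u)$ reaches $v$. Symmetrically, $c(v)$ reaches $u$, and so $c(u)=c(v)$. Hence, $c$ is constant on each component of $F-Z$, and any two vertices of the component are joined in $F$ by a path of weight at most $2\rho<1/4$.

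It remains to bound the expected size of $Z$. Fix a vertex $v$, and list the vertices of its component in $F$ as $x_1,x_2,\ldots$ so that $\dist(x_t,v)$ is nondecreasing. Suppose that $v\in Z$ and $c(v)=x_t$. Then
$$\dist(x_t,v)-d(v)\le\rho<\dist(x_t,v),$$
which has probability at most $16d(v)$. Moreover, all of $x_1,\ldots,x_{t-1}$ reach $v$ as well, and thus $x_t$ precedes them in the random ordering. The latter event has probability $1/t$ and is independent of $\rho$. Therefore,
$$\EE[|Z|]\le\sum_{v\in V(F)}16d(v)\sum_{t=1}^n\frac1t\le 16(1+\log n)D,$$
and some outcome gives a set $Z$ as required.\qed

\end{document}
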